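\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tailored correlations for arbitrary shape restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Correlation, shape-restricted regression, rank statistics, statistical dimension.}
\subjclass[2020]{62H20, 62G10, 62G20}

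\begin{abstract}
To a convex cone of functions, Cao and Bickel attached a correlation which equals 1 exactly when one variable is obtained from the other by a function in the cone. They established consistency and a null limit theorem for one cone, the nondecreasing functions on the line. We treat general cones, and show that a single condition governs the theory: the statistical dimension of the cone at the $n$ sample points should be $o(n)$. This condition is necessary and sufficient for consistency. It implies that the normal scores version of the correlation has asymptotically a chi-bar-squared null law, independently of Chatterjee's coefficient. It also implies that in the Gaussian transformation model, uniformly over bounded alternatives in the cone, the rank test is asymptotically equivalent to the likelihood ratio test which knows the transformation. We further obtain a central limit theorem for the monotone correlation with any number of predictors, and a theorem of Chernoff--Savage type.
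\end{abstract}

\maketitle

\section{Introduction}

Let $(X_i, Y_i)$, $1 \le i \le n$, be an i.i.d.\ sample. Chatterjee's rank correlation $\hat C_n$ \cite{CH} converges to a number $C(X,Y) \in [0,1]$, which is 0 exactly under independence, and 1 exactly when $Y$ is a measurable function of $X$. Cao and Bickel \cite{CB} asked for a correlation whose maximal value certifies that the function also has a prescribed shape. Given a convex cone $\cH$ of functions, such as the monotone or the convex ones, they let $g_*(X)$ be the $L^2$ projection of $Y$ onto the cone, and $\hat g_n$ the least squares fit, and defined
\[ C_\cH := \frac{\Var(g_*(X))}{\Var(Y)}, \qquad \hat C_\cH := \frac{\Var_n(\hat g_n(X))}{\Var_n(Y)}, \]
where $\Var_n$ is the empirical variance. The average of $C$ and $C_\cH$ (or $C_\cH^{1/2}$) then detects both independence and the relation $Y = h(X)$, $h \in \cH$.

Their asymptotic results, however, cover just the nondecreasing functions of one real variable. Their sufficient condition for consistency requires a bounded response to have a bounded projection, which fails already for convex functions. Their null limit theorem, for the statistic $\hat C_{mon}$ computed from the ranks of the $Y_i$, rests on a bijection between the blocks of an isotonic regression and the cycles of a permutation. No such bijection is available for other shapes, or for several predictors.

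This paper develops the theory for a general cone, in terms of its statistical dimension $\delta_n$ at the sample points. We have three aims:
\begin{enumerate}
\item To show that $\hat C_\cH$ is consistent for all square integrable $Y$ if and only if $\delta_n = o_P(n)$ (Theorem \ref{thm:consistency}).
\item To find the null behavior of the rank versions of $\hat C_\cH$ under this same condition, jointly with $\hat C_n$ (Theorem \ref{thm:null}).
\item To show that under this same condition, passing to normal scores costs no power in the Gaussian transformation model, even against alternatives which are not contiguous (Theorem \ref{thm:power}).
\end{enumerate}
The last two results come from a nonlinear analogue of H\'ajek's representation of linear rank statistics, Proposition \ref{prop:hajek}.

\section{Relation between $\hat C_\cH$ and the statistical dimension}

Let $X$ take values in a standard Borel space and have law $\mu$. Let $\cH$ be a convex cone of real Borel functions which contains the constants. To ensure measurability, we assume that there is a countable $\cH_0 \subseteq \cH$ which, for every probability measure $\nu$, is dense in $\cH$ for convergence in $\nu$-probability. Any class of continuous functions on $\R^d$ qualifies. So do the Borel coordinatewise nondecreasing functions, among which the continuous ones are dense. Let $\cH_\mu$ consist of those $g \in L^2(\mu)$ which are limits in $\mu$-probability of members of $\cH$. This is a closed convex cone, and $g_*$ is the projection onto it.

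Write $\bX = (X_1, \ldots, X_n)$, and similarly $\bY$. Let $|\cdot|$ be the Euclidean norm, and define
\[ K_n := \overline{\{(h(X_1), \ldots, h(X_n)) : h \in \cH\}}, \qquad L_n := K_n \cap \one^\perp. \]
With $\Pi$ the projection onto $L_n$, put
\[ F(y) := |\Pi y| = \sup\{\langle v, y\rangle : v \in L_n,\ |v| \le 1\}. \]
Then $|\Pi_{K_n} y|^2 = F(y)^2 + n\bar y^2$, and $\hat C_\cH = F(\bY)^2 / |\bY - \bar Y \one|^2$.

The function $F$ is sublinear, 1-Lipschitz, and unaffected by adding constants. It is the distance to the polar cone, and $\nabla F^2 = 2\Pi$. The derivative $J$ of $\Pi$ exists a.e., is symmetric, and has spectrum in $[0,1]$. If $F(y) > 0$ and $v = \Pi y / F(y)$, then since $F(y+h) \le |\Pi y + h|$,
\begin{equation}\label{eq:taylor}
0 \le F(y+h) - F(y) - \langle v, h\rangle \le \frac{|h|^2}{2F(y)}.
\end{equation}

Let $N$ be a standard normal vector and $\sigma$ a vector of independent fair signs, both independent of $\bX$. Define
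\[ \delta_n := \E[F(N)^2 \mid \bX], \qquad r_n := \E[F(\sigma) \mid \bX]. \]
Thus $\delta_n$ is the statistical dimension of $L_n$ \cite{ALMT}. Given $\bX$, the law of $F(N)^2$ is a mixture of chi-squared laws, denoted $\bar\chi^2(L_n)$. We say that $(\cH, \mu)$ has \emph{Property D} if $\delta_n / n \to 0$ in probability.

The next lemma collects the comparisons we shall need. In it $L_n$ is fixed, and $b_\pi := (b_{\pi(1)}, \ldots, b_{\pi(n)})$. Throughout, $c$ denotes positive constants and $\lesssim$ hides constants, none depending on $n$.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[label=(\alph*)]
\item If $\eta_1, \ldots, \eta_n$ are independent, centered, and bounded by $B$, then $\E\Psi(\eta) \le \E\Psi(B\sigma)$ for all convex $\Psi$. In particular $\E F(\eta) \le B r_n$.
\item If the $\eta_i$ are i.i.d., integrable and nondegenerate, then $\E F(\eta) \ge c r_n$, where $c$ depends only on their law.
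\item If $\pi$ is a uniform permutation, $\|b\|_\infty \le 1$ and $\lambda \ge 0$, then $\E e^{\lambda F(b_\pi)} \le e^{4\lambda r_n + c\lambda^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), couple so that $\eta = \E[B\sigma \mid \eta]$, and use Jensen's inequality. For (b), let $\sigma_i$ record whether $\eta_i$ lies above or below its median, with ties randomized so that the sign is fair. Then $\E[\eta_i \mid \sigma] = \E\eta_i + c\sigma_i$, and Jensen's inequality applies again.

For (c), let $n \ge 2$, and let $I_1, \ldots, I_n$ be i.i.d.\ uniform on $[n]$. For each value $j$ which occurs, choose at random one $i$ with $I_i = j$, and set $\pi(i) = j$. Match the remaining indices to the unused values at random. By symmetry $\pi$ is uniform. Given $\pi$, the variable $I_i$ equals $\pi(i)$ with probability $1 - (1-1/n)^n$, and is otherwise uniform on the other values. Hence
\[ \E[b_{I_i} - \bar b \mid \pi] = \big(1 - (1-1/n)^{n-1}\big)(b_{\pi(i)} - \bar b), \]
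and the factor is at least $1/2$. Jensen's inequality and (a) give $\E e^{\lambda F(b_\pi)} \le \E e^{4\lambda F(\sigma)}$. Finally, a convex 1-Lipschitz function of $\sigma$ is subgaussian about its mean, with a universal constant, by Talagrand's inequality \cite{BLM}.
\end{proof}

By (b), $r_n \lesssim \sqrt{\delta_n}$. Conversely, the Gaussian Poincar\'e inequality, truncation and (a) give
\[ \sqrt{\delta_n} \le 1 + B r_n + \big(n\, \E N_1^2 \one\{|N_1| > B\}\big)^{1/2} \quad \text{for all } B > 0. \]
Since $r_n \le \sqrt n$, Property D is therefore equivalent to $\E r_n = o(\sqrt n)$.

\begin{remark}\label{rem:examples}
Property D holds if the sets $S = \{h > t\}$, $h \in \cH_0$, $t \in \R$, form a $\mu$-Glivenko--Cantelli class. Indeed, if $v \in L_n$ and $|v| \le \sqrt n$, then truncating $v$ at $\pm B$ and integrating over levels gives
\[ \langle v, \sigma\rangle \le \frac nB + B\Big|\sum_i \sigma_i\Big| + 2B \sup_S \Big|\sum_i \sigma_i \one_S(X_i)\Big|, \]
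and the last two terms are $o_P(n)$. This covers the monotone and the convex functions on $\R$ for every $\mu$. It also covers both classes on $\R^d$ for every absolutely continuous $\mu$, because the boundary of a convex set or an upper set meets only $O(k^{d-1})$ cells of a regular grid with $k^d$ cells.
\end{remark}

\begin{remark}
\begin{enumerate}
\item Van de Geer and Wegkamp \cite{VW} gave necessary and sufficient conditions for consistency of least squares in a correctly specified model with errors independent of $X$. Seijo and Sen \cite{SS} treated multivariate convex regression. Sen and Meyer \cite{SM} showed that if the fit is consistent on a cone, then under misspecification it approaches the projection of the mean vector onto $K_n$. Theorem \ref{thm:consistency} assumes no model, and its main difficulty is the passage from $K_n$ to the population cone. For a different coefficient of monotone dependence, see Siburg \cite{Sib}.
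\item For Gaussian data, Goldstein, Nourdin and Peccati \cite[Theorem 1.1]{GNP} proved that $\bar\chi^2(L_n)$ has variance in $[2\delta_n, 4\delta_n]$, and is asymptotically normal whenever $\delta_n \to \infty$. The power of the Gaussian likelihood ratio test was studied by Wei, Wainwright and Guntuboyina \cite{WWG} and by Han, Sen and Shen \cite{HSS}. Our results carry this Gaussian theory over to ranks.
\item For linear statistics, the replacement of ranks by independent scores is due to H\'ajek \cite{Haj}. The linear theory suffices for cones of fixed dimension, as in Chacko's test for ordered alternatives \cite{Cha}. Here the dimension is unrestricted, apart from $\delta_n = o(n)$. Bell and Doksum \cite{BD} obtained exact Gaussian null laws by using randomly drawn scores, and Theorem \ref{thm:null} shows that for our statistics this randomization is asymptotically unnecessary.
\end{enumerate}
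\end{remark}

\section{Consistency of the empirical estimate}

\begin{theorem}\label{thm:consistency}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $(\cH, \mu)$ has Property D.
\item $\hat C_\cH \to C_\cH$ a.s., for every $(X,Y)$ with $X \sim \mu$ and $0 < \Var(Y) < \infty$.
\item $\hat C_\cH \to 0$ in probability, for some such pair with $X$ and $Y$ independent.
\end{enumerate}
\end{theorem}

There is no envelope, and a function which fits well on the sample may be enormous elsewhere. We therefore avoid uniform laws of large numbers. Their place is taken by the following lemma, in which $\bg$ denotes the vector of values of $g$ on the sample.

\begin{lemma}\label{lem:interpolate}
Assume Property D. If $g \in L^2(\mu)$ satisfies $\bg \in K_m$ a.s.\ for every sample size $m$, then $g \in \cH_\mu$.
\end{lemma}

\begin{proof}
Suppose not. Then there is $\eta > 0$ with $\mu(|h - g| > \eta) > \eta$ for all $h \in \cH_0$. We shall find in $K_m$ a cube whose dimension is proportional to $m$.

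Let $X' = (X_1', X_2', \ldots)$ be a further i.i.d.\ sequence with law $\mu$. For a sequence $x'$, let $\cH_k(x')$ be the set of $h \in \cH_0$ with $|h - g| \le 1/k$ at $x_1', \ldots, x_k'$. By hypothesis, $\cH_k(X')$ is a.s.\ nonempty. For $A \subseteq [m]$, define the compact set
\[ \Gamma_A(x') := \bigcap_{k} \overline{\big\{((h-g)(X_i))_{i \in A} : h \in \cH_k(x')\big\}} \subseteq [-\infty, \infty]^A. \]
It is unchanged when finitely many terms of $x'$ are permuted. It is determined by which closed rational boxes it meets, and these events are measurable because $\cH_0$ is countable. By the Hewitt--Savage law, applied conditionally on $(X_i)_{i \in A}$, the set $\Gamma_A(X')$ is a.s.\ a function of $(X_i)_{i \in A}$ alone.

Now let $X''$ be obtained by placing $(X_i)_{i \in [m] \setminus A}$ in front of $X'$. This sequence is also i.i.d.\ and independent of $(X_i)_{i \in A}$, so $\Gamma_A(X'') = \Gamma_A(X')$ a.s. Consequently, almost surely, for all $u \in \Gamma_{[m]}(X')$ and all $A \subseteq [m]$ there are $h_j \in \cH_0$ with
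\begin{equation}\label{eq:solid}
(h_j - g)(X_i) \to u_i \ \ (i \in A), \qquad (h_j - g)(X_i) \to 0 \ \ (i \in [m] \setminus A).
\end{equation}

Let $f_k$ be the first element of $\cH_k(X')$ in an enumeration of $\cH_0$. The number of $i \le m$ with $|f_k - g|(X_i) > \eta$ has mean at least $\eta m$, and so is at least $\eta m/2$ with probability at least $\eta/2$. By Fatou's lemma, with probability at least $\eta/2$ this happens for infinitely many $k$. On that event, compactness gives $u \in \Gamma_{[m]}(X')$ for which $I := \{i : |u_i| \ge \eta\}$ has at least $\eta m/2$ elements.

Let $s_i$ be the sign of $u_i$, and $e_i$ the $i$th coordinate vector. If $u_i$ is infinite, then \eqref{eq:solid} with $A = \{i\}$ and rescaling show that $s_i e_i \in K_m$. If $u$ is finite on $A$, then \eqref{eq:solid} shows that $\bg + \sum_{i \in A} u_i e_i \in K_m$. As $K_m$ is a convex cone, we conclude that
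\[ \bg + \eta \sum_{i \in A} s_i e_i \in K_m \quad \text{for all } A \subseteq I. \]
Taking $A = \{i \in I : \sigma_i = s_i\}$ and averaging over $\sigma$, we obtain
\[ r_m + 1 \ge \E_\sigma |\Pi_{K_m}\sigma| \ge \frac{\eta^2 m/4}{|\bg| + \eta\sqrt m}. \]
This holds with probability at least $\eta/2$ for every $m$, while $|\bg| = O_P(\sqrt m)$. That contradicts Property D.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistency}]
Since $C_\cH = 0$ under independence, (ii) implies (iii). Under (iii), $F(\bY)/\sqrt n$ tends to 0 in probability and is bounded in $L^2$, so Lemma \ref{lem:compare}(b) gives (i).

Assume (i), and without loss of generality $\E Y = 0$. Let $p := \Pi_{K_n}\bY$ and $W_i := (X_i, Y_i)$. The quantity $|p|^2 = \sup_{v \in K_n}(2\langle \bY, v\rangle - |v|^2)$ is subadditive over blocks of observations. By Kingman's theorem, $|p|^2/n$ converges a.s.\ and in $L^1$ to a constant $\ell$. We must show that $\ell = \|g_*\|_2^2$. The function $g_*$ is a $\mu$-a.e.\ limit of members of $\cH$, so $\bg_* \in K_n$ a.s. Taking $v = \bg_*$ gives $\ell \ge \|g_*\|_2^2$.

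For the other inequality, let $g_n(W_1) := \E[p_1 \mid W_1]$. By exchangeability, $\E Y_1 p_1 = \E p_1^2 = \E|p|^2/n \to \ell$. So along a subsequence $g_n$ converges weakly in $L^2$ to some $g = g(x,y)$, with
\begin{equation}\label{eq:weak}
\E\, Y g = \ell, \qquad \|g\|_2^2 \le \ell.
\end{equation}

Fix $m \ge 2$. For disjoint sets $B \subseteq \{2, \ldots, n\}$ of size $m-1$, the variables $\E[p_1 \mid W_1, W_B] - g_n(W_1)$ are projections of $p_1$ onto mutually orthogonal subspaces, and they have equal norms. By Bessel's inequality, these norms tend to 0 as $n \to \infty$. Therefore $(g(W_i))_{i \le m}$ is a weak limit of the vectors $\E[(p_i)_{i \le m} \mid W_1, \ldots, W_m]$, which lie in $K_m$. The square integrable random vectors lying a.s.\ in $K_m$ form a closed convex set, which is thus weakly closed. Hence $\bg \in K_m$ a.s., for every $m$.

Next, let $\eta_i := g(W_i) - \E[g(W_i) \mid X_i]$. Given $\bX$, these variables are independent and centered. Truncation and Lemma \ref{lem:compare}(a) give $|\Pi_{K_m}\eta| = o_P(\sqrt m)$. It follows that
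\[ \E \eta_1^2 + o_P(1) = \frac{\langle \eta, \bg\rangle}{m} \le \frac{|\Pi_{K_m}\eta|\,|\bg|}{m} = o_P(1). \]
So $g$ is a function of $x$ only, and $g \in \cH_\mu$ by Lemma \ref{lem:interpolate}. Then $\E(Y - g_*)g \le 0$, and \eqref{eq:weak} yields $\ell \le \|g_*\|_2\sqrt\ell$, as required.
\end{proof}

\section{The rank case}

From now on $Y$ has a continuous cdf $G$. Let $\Phi$ and $\phi$ be the standard normal cdf and density. Let $Z_i := \Phi^{-1}(G(Y_i))$, write $Z$ for the vector of the $Z_i$, and let $Z_{(1)} < \cdots < Z_{(n)}$ be their order statistics. Let $R = (R_1, \ldots, R_n)$ be the ranks of the $Y_i$.

Fix a continuously differentiable $\psi$ with $\psi'$ positive and bounded, such that $\psi(Z_1)$ has mean 0 and variance 1. Define the scores $a_j := \E\psi(Z_{(j)})$, and
\[ \hat C^\psi_\cH := \frac{F(a_R)^2}{|a|^2}, \qquad T_n := \big(n\hat C^\psi_\cH\big)^{1/2}. \]
This is $\hat C_\cH$ computed from the scores of the $Y_i$. The choice $\psi(z) = z$ gives the normal scores. The choice $\psi = \sqrt3(2\Phi - 1)$ gives the Wilcoxon scores, and for the nondecreasing functions on $\R$ it gives the statistic $\hat C_{mon}$ of \cite{CB}.

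We shall compare $a_R$ with the vector $\ep$ of i.i.d.\ scores $\ep_i := \psi(Z_i)$. Note that
\[ \ep = a_R + \zeta_R, \qquad \text{where } \zeta_j := \psi(Z_{(j)}) - a_j. \]
By Lemma \ref{lem:order} below and Theorem \ref{thm:consistency}, Property D implies that $\hat C_\cH^\psi \to C_\cH(X_1, \ep_1)$ in probability. So for the rank version, the shape restriction refers to the score of $Y$. For monotone classes this makes no difference to the extremal property.

\subsection{Asymptotic behavior under independence}

When $X$ and $Y$ are independent we may condition on $\bX$. We therefore state the result for an arbitrary deterministic sequence of closed convex cones $L_n \subseteq \one^\perp$. Chatterjee's coefficient is computed after sorting the $X_i$, with ties broken at random. If $X$ is not real, one sorts by means of a Borel injection into $\R$. We label the observations in this order.

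\begin{theorem}\label{thm:null}
Let the $Y_i$ be i.i.d.\ with a continuous law.
\begin{enumerate}[label=(\alph*)]
\item Suppose $\delta_n = o(n)$. Then $T_n = F(\ep) + o_P(1)$. The sequence $T_n - \E F(\ep)$ is tight, and is asymptotically independent of $\sqrt n\hat C_n$. For normal scores and any $t_0 > 0$,
\[ \sup_{t \ge t_0}\big|\p(n\hat C^\psi_\cH > t) - \p(\bar\chi^2(L_n) > t)\big| \to 0. \]
\item Take normal scores, and suppose only that $\delta_n \to \infty$. Then $T_n - \sqrt{\delta_n}$ is tight, and all its limit laws are centered normal, possibly degenerate. If also $\delta_n = o(n)$, then with $s_n^2 := \Var(\bar\chi^2(L_n)) \in [2\delta_n, 4\delta_n]$,
\[ (n\hat C^\psi_\cH - \delta_n)/s_n \stackrel{d}{\longrightarrow} N(0,1). \]
\item Take Wilcoxon scores, and let $m_n$ and $s_n^2$ be the mean and variance of $F(\ep)^2$. Suppose that $\delta_n = o(n)$, $m_n \to \infty$, and $\max_i|\E(\Pi\ep)_i| = o(\sqrt{m_n})$. Then
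\[ (n\hat C^\psi_\cH - m_n)/s_n \stackrel{d}{\longrightarrow} N(0,1). \]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For monotone functions on any partial order, the fitted values lie in the range of the data, so the last condition in (c) follows from $m_n \to \infty$. On the line with continuous $X$, the cycle representation used in \cite{CB} gives $m_n = \log n + O(1)$ and $s_n^2 \sim 3\log n$. We thus recover the joint limit theorem of that paper, including the variance $(2/5 + 3/4)/4 = 23/80$ of the averaged coefficient. The monotone functions on $\R^d$ include those of the first coordinate, so by Remark \ref{rem:examples}, (c) applies to them for every $d$ and every absolutely continuous $\mu$.
\item In (a), $o(n)$ cannot be replaced by $\kappa n$, however small $\kappa > 0$ is. If $L_n$ consists of the centered vectors supported on $\lfloor \kappa n\rfloor$ given coordinates, then $n\hat C^\psi_\cH$ is essentially a sum of squared scores sampled without replacement. For normal scores its asymptotic variance is $2\kappa(1-\kappa)n$, whereas that of $\bar\chi^2(L_n)$ is $2\kappa n$.
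\end{enumerate}
\end{remark}

The theorem rests on the following proposition, which we state so that it also applies under alternatives. In it the law of $(X,Y)$ may depend on $n$, the cone $L_n$ may depend on $\bX$ in any measurable way, and $I_n$ is the mutual information of $X_1$ and $Y_1$.

\begin{prop}\label{prop:hajek}
Suppose that:
\begin{enumerate}[label=\Roman*.]
\item The joint law of $(\bX, R)$ and $(Z_{(j)})_{j \le n}$ is at total variation distance $o(1)$ from the product of their two laws.
\item $\delta_n + nI_n = o_P(n)$.
\item $r_n + \sqrt{nI_n} = O_P(1 + F(\ep))$.
\end{enumerate}
Then $T_n = F(\ep) + o_P(1)$.
\end{prop}

The Lipschitz property of $F$ is not enough for this, since for normal scores $\E|\zeta|^2$ diverges. We need two lemmas about $\zeta$. The first is essentially known; see \cite{BL}.

\begin{lemma}\label{lem:order}
We have $\E|\zeta|^2 = O(\log\log n)$ and $\|\zeta\|_\infty = O_P((\log n)^{-1/2})$. Consequently $T_n = F(a_R) + o(1)$.
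\end{lemma}

\begin{proof}
Let $k := \min(j, n+1-j)$. The density of $Z_{(j)}$ is log-concave. Its value at $\Phi^{-1}(j/(n+1))$ is the product of a beta density at its mean, which is at least $cn/\sqrt k$, and of
\[ \phi(\Phi^{-1}(k/(n+1))) \ge c\,(k/n)\sqrt{\log(en/k)}. \]
A log-concave law whose density attains the value $M$ has fourth central moment $O(M^{-4})$. As $\psi$ is Lipschitz, $\E\zeta_j^4 \lesssim (k\log(en/k))^{-2}$. Summing the square roots of these bounds gives the first claim, and summing the bounds themselves gives the second. For the third, note that $|a|^2 = n - \E|\zeta|^2$ and $F(a_R) \le |a|$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $w = w^{(n)} \in \R^n$ be deterministic, with $|w| \le 1$ and $V := \max_j|w_1 + \cdots + w_j| = o(\sqrt n)$. Then $\E\langle w, \zeta\rangle^2 \to 0$.
\end{lemma}

\begin{proof}
The points $\Phi(Z_2), \ldots, \Phi(Z_n)$ cut $(0,1)$ into $n$ intervals. Let $B$ be the function equal to $\sqrt n\,w_j$ on the $j$th of them, so that $\E\|B\|_2^2 \le 1$. As a function of $z = Z_1$, the sum $\sum_j w_j\psi(Z_{(j)})$ has derivative $n^{-1/2}B(\Phi(z))\psi'(z)$.

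If $H_k$ are the orthonormal Hermite polynomials, then $\Var f(Z_1) = \sum_{k \ge 0}(\E f'(Z_1)H_k(Z_1))^2/(k+1)$ for Lipschitz $f$. The Efron--Stein inequality thus gives
\[ \E\langle w, \zeta\rangle^2 \le \sum_{k \ge 0}\frac{1}{k+1}\,\E\Big(\int_0^1 B g_k\Big)^2, \qquad g_k := (\psi' H_k)\circ\Phi^{-1} \in L^2(0,1). \]
By Bessel's inequality, the terms with $k \ge m$ contribute at most $\|\psi'\|_\infty^2/m$. So it suffices to show that each term tends to 0. Approximating $g_k$ by step functions, we need only show that $\E\sup_t(\int_0^t B)^2 \to 0$.

The lengths of the intervals may be written $E_j/S$, where the $E_j$ are i.i.d.\ standard exponentials, and their sum $S$ is independent of the lengths. By Doob's inequality,
\[ \E\sup_t\Big(\int_0^t B\Big)^2 = \frac{n}{\E S^2}\,\E\max_j\Big(\sum_{l \le j} w_l E_l\Big)^2 \le \frac{2V^2 + 8}{n+1} \to 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hajek}]
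Conditions II and III and the conclusion are statements in probability about $\bX$, $R$ and $\zeta$. By I, we may therefore assume that $\zeta$ is independent of $(\bX, R)$, the law of each being unchanged.

Let $\Lambda$ be the Kullback--Leibler divergence of the conditional law of $R$ given $\bX$ from the uniform law. By data processing, $\E\Lambda \le nI_n$. So $D := 1 + r_n + \sqrt\Lambda$ satisfies both $D = o_P(\sqrt n)$ and $D = O_P(1 + F(\ep))$. If $\|b\|_\infty \le 1$ and $\lambda > 0$, the entropy inequality and Lemma \ref{lem:compare}(c) give $\lambda\E[F(b_R) \mid \bX] \le \Lambda + 4\lambda r_n + c\lambda^2$. Optimizing over $\lambda$, we get
\begin{equation}\label{eq:width}
\E[F(b_R) \mid \bX] \lesssim \|b\|_\infty D \quad \text{for all } b \in \R^n.
\end{equation}

We now give two bounds, one useful when $F(\ep)$ is small and the other when it is large. First, by \eqref{eq:width} with $b = \pm\zeta$ and Lemma \ref{lem:order},
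\begin{equation}\label{eq:small}
|F(\ep) - F(a_R)| \le F(\zeta_R) + F(-\zeta_R) = O_P\Big(\frac{1 + F(\ep)}{\sqrt{\log n}}\Big).
\end{equation}

Second, let $v := \Pi a_R/F(a_R)$, or $v := 0$ if $F(a_R) = 0$, and define $w$ by $w_{R_i} := v_i$. By \eqref{eq:taylor},
\begin{equation}\label{eq:large}
|F(\ep) - F(a_R) - \langle w, \zeta\rangle| \le \frac{|\zeta|^2}{2F(a_R)}.
\end{equation}
Let $b$ be the indicator vector of $\{1, \ldots, j\}$. Then by \eqref{eq:width},
\[ |w_1 + \cdots + w_j| = |\langle v, b_R\rangle| \le F(b_R) + F(-b_R) = o_P(\sqrt n). \]
Apply this at $m$ equally spaced values of $j$. Between two of them the partial sums change by at most $(n/m + 1)^{1/2}$, and $m$ is arbitrary. So the largest partial sum is $o_P(\sqrt n)$ in absolute value. As $w$ is independent of $\zeta$, Lemma \ref{lem:linear} gives $\langle w, \zeta\rangle = o_P(1)$.

On the event $F(\ep) \le (\log n)^{1/4}$, use \eqref{eq:small}. On its complement $F(a_R) \ge (\log n)^{1/4} - |\zeta|$, so the right hand side of \eqref{eq:large} is $o_P(1)$. Altogether $F(\ep) - F(a_R) = o_P(1)$.
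\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}(a)]
Here $I_n = 0$, and ranks are independent of order statistics, so I and II hold. By the Gaussian Poincar\'e inequality, $\Var F(\ep) \le \|\psi'\|_\infty^2$. With Lemma \ref{lem:compare}(b), this gives III. The representation and the tightness follow. For normal scores, $F(\ep)$ is a mixture of chi variables, whose density on $(0,\infty)$ is at most 1. This gives the last assertion.

It remains to prove independence. Let $U_i := \Phi(Z_i)$. By Angus's representation (see \cite{Ang} and \cite[Section 4]{CB}), $\sqrt n\hat C_n = W + o_P(1)$, where
\[ W := \frac{1}{\sqrt n}\sum_{i<n} k(U_i, U_{i+1}), \quad k(u,u') := 2 - 3|u-u'| - 3u(1-u) - 3u'(1-u'). \]
The kernel $k$ integrates to 0 in each variable, and $\E W^2 \to 2/5$. Let
\[ \kappa_i := \frac{1}{\phi(Z_i)}\int_{Z_i}^\infty k(\Phi(z), U_{i+1})\phi(z)\,dz. \]
These variables are uniformly bounded, and $\E[\kappa_i \mid Z_i] = 0$. Integration by parts gives
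\begin{equation}\label{eq:parts}
\E\, W h(Z) = n^{-1/2}\sum_{i<n}\E\,\kappa_i\,\partial_i h(Z) \quad \text{for Lipschitz } h.
\end{equation}
Fix $s$, let $h := \exp(\mathrm{i}tW + \mathrm{i}s(F(\ep) - \E F(\ep)))$, and let $\chi(t) := \E h$. By \eqref{eq:parts}, $\chi'(t) = -\E[h(tA + sB)]$, where
\[ A := n^{-1/2}\sum_{i<n}\kappa_i\,\partial_i W, \qquad B := n^{-1/2}\langle \nabla F(\ep), \eta\rangle, \]
with $\eta_i := \kappa_i\psi'(Z_i)$ for $i < n$ and $\eta_n := 0$.

Now $A$ is an average of bounded 2-dependent variables, and $\E A = \E W^2$ by \eqref{eq:parts}. So $A \to 2/5$ in $L^1$. The gradient of $F$ lies in $L_n$ and has length at most 1, so $|B| \le n^{-1/2}(F(\eta) + F(-\eta))$. Splitting $\eta$ into its odd and even coordinates and using Lemma \ref{lem:compare}(a), we get $\E|B| \lesssim r_n/\sqrt n \to 0$. Thus $\chi'(t) = -\frac25 t\chi(t) + o(1)$, locally uniformly in $t$. It follows that $\chi(t) = e^{-t^2/5}\chi(0) + o(1)$, which is the asserted independence.
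\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}(b)]
By the theorem of \cite{GNP} quoted above, $(F(Z)^2 - \delta_n)/s_n$ tends to $N(0,1)$. So $F(Z) - \sqrt{\delta_n}$ is tight, with centered normal limit laws. When $\delta_n = o(n)$, the claims follow from (a). Passing to a subsequence, we may thus assume $\delta_n \ge cn$.

With $v$ and $w$ as in \eqref{eq:large}, we then have $F(Z) = F(a_R) + \langle w, \zeta\rangle + o_P(1)$ and $|v - \Pi Z/\sqrt{\delta_n}| = o_P(1)$. For $0 < t < 1$, consider
\[ S(t) := n^{-1/2}\sum_{j \le nt} w_j = n^{-1/2}\sum_i v_i\one\{R_i \le nt\}. \]
Given $\eta > 0$, choose a bounded Lipschitz $b$ within $\eta$ of $\one\{\Phi \le t\}$ in $L^2(\phi)$. Then $S(t)$ is within $\eta + o_P(1)$ of $\sum_i(\Pi Z)_i b(Z_i)/\sqrt{n\delta_n}$, which has variance $O(1/n)$ by the Poincar\'e inequality. As $|S(t)| \le 1$, it follows that $S(t) - \E S(t) = o_P(1)$. This is uniform in $t$, since $|S(t) - S(t')|^2 \le |t - t'| + 1/n$. Lemma \ref{lem:linear} therefore applies to $(w - \E w)/2$, conditionally on $R$, and
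\[ F(Z) - \sqrt{\delta_n} = (T_n - \sqrt{\delta_n}) + \langle \E w, \zeta\rangle + o_P(1). \]
The two terms on the right are independent. The second has mean 0, and variance at most 1 by the Poincar\'e inequality. So both are tight, and their limit laws are centered normal by Cram\'er's decomposition theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}(c)]
Let $u := \ep/\sqrt3$, which is uniform on $[-1,1]^n$. Put $p := \Pi u$, $Q := |p|^2$, and $m := \E Q = m_n/3$. By (a), it suffices to show that $\Var Q \ge cm$ and that $Q$ is asymptotically normal.

Let $\tau_i := (1 - u_i^2)/2$, so that $\E u_i f = \E\tau_i\partial_i f$. Then $m = \E\langle u, p\rangle = \E\sum_i\tau_i J_{ii}$. Using $1 = u_i^2 + 2\tau_i$ and $0 \le J_{ii} \le 1$, we also have
\[ \E p_i^2 = 3\E\tau_i p_i^2 + 2\E\tau_i u_i p_i J_{ii} \le 5\E\tau_i p_i^2 + \tfrac12\E\tau_i J_{ii}. \]
Summing over $i$ shows that $\mathcal E := \E\sum_i\tau_i(\partial_i Q)^2 = 4\E\sum_i\tau_i p_i^2 \ge 2m/5$. For the Legendre operator $\mathcal L f := \sum_i\partial_i(\tau_i\partial_i f)$, integration by parts gives $\mathcal E = -\E[(Q - m)\mathcal L Q]$ and
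\[ \E(\mathcal L Q)^2 = \mathcal E + 4\E\sum_{i,j}\tau_i\tau_j J_{ij}^2 \le \mathcal E + 2\E\sum_i\tau_i J_{ii} = \mathcal E + 2m. \]
(The identities extend from smooth functions to those with Lipschitz gradient by mollification.) By Cauchy--Schwarz, $\Var Q \ge \mathcal E^2/(\mathcal E + 2m) \ge m/15$.

For independent uniform variables, Chatterjee's second order Poincar\'e inequality \cite[Theorem 2.2]{CH09} bounds the total variation distance from $Q$ to the normal law with the same mean and variance by a constant times
\[ \frac{(\E\sum_i|\partial_i Q|^4)^{1/2} + (\E|\nabla Q|^4)^{1/4}(\E\|\nabla^2 Q\|_{\mathrm{op}}^4)^{1/4}}{\Var Q}. \]
This too extends to our $Q$ by mollification. We have $\|\nabla^2 Q\|_{\mathrm{op}} \le 2$ and $\E|\nabla Q|^4 \lesssim m^2$. The variable $q_i := p_i - \E p_i$ is a 1-Lipschitz function of $u$. The Poincar\'e inequality gives $\E q_i^2 \le 1$ and $\Var(q_i^2) \le 4\E q_i^2$, so $\E q_i^4 \le 5\E q_i^2$. Hence $\E\sum_i p_i^4 \lesssim (1 + \beta^2)m$, where $\beta := \max_i|\E p_i|$. The bound is therefore $O((1+\beta)/\sqrt m)$, which tends to 0.
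\end{proof}

\subsection{Power calculations in a transformation model}

Cao and Bickel argue that the power of a rank statistic should be assessed in a model with unknown margins. We consider
\[ q(Y) = \theta_n(X) + e, \qquad \theta_n \in \cH, \quad \E\theta_n(X) = 0, \]
where $q$ is an unknown increasing bijection of $\R$, and $e$ is independent of $X \sim \mu$, with cdf $G_0$. Write $\theta := (\theta_n(X_i))_{i \le n}$ and $\Delta_n^2 := n\E\theta_n(X)^2$. We take $N_i := \Phi^{-1}(G_0(e_i))$, so that $N$ is standard normal and independent of $\bX$.

Fix $\alpha \in (0, 1/2)$, and let $t_n$ be the upper $\alpha$ quantile of $F(N)$ given $\bX$. We use normal scores, and reject independence when $T_n > t_n$. If $e$ is standard normal and $q$ is known, the likelihood ratio test rejects when $F(\theta + N) > t_n$.

\begin{theorem}\label{thm:power}
Assume Property D, and one of the following.
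\begin{enumerate}[label=(\alph*)]
\item The error is standard normal and $\sup_n\|\theta_n\|_\infty < \infty$. In this case put $\gamma := 1$.
\item The error has a positive, absolutely continuous density $f$ with $f'/f$ of bounded variation, and $\|\theta_n\|_\infty^2(1 + \delta_n + \Delta_n^2) \to 0$ in probability. In this case put $\gamma := \int f^2/\phi(\Phi^{-1}(G_0))$.
\end{enumerate}
Then the probability that exactly one of the events $\{T_n > t_n\}$ and $\{F(\gamma\theta + N) > t_n\}$ occurs tends to 0. Moreover, the power tends to 1 if $\Delta_n^2/(1 + \sqrt{\delta_n}) \to \infty$ in probability.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item As the sequence $\theta_n$ is arbitrary, case (a) holds uniformly over all members of $\cH$ with a given bound.
\item Chatterjee's test begins to detect dependence when $C(X,Y)$ is of order $n^{-1/2}$ \cite{ADN}. For multiples of a fixed regression function, this means that $\Delta_n^2$ is of order $\sqrt n$. So whenever the tailored correlation is consistent at all, its normal scores version detects alternatives of smaller order within its cone.
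\item Case (b) includes logistic, Laplace and Student errors. By the inequality of Chernoff and Savage \cite{CS}, $\gamma \ge 1$ when $\Var(e) = 1$, with equality only at the normal law. The rank test then behaves as the likelihood ratio test would with normal errors and a magnified signal. The smallness condition in (b) is an additional restriction, and we make no claim for non-normal errors without it.
\end{enumerate}
\end{remark}

We first show that the Gaussian statistic does not concentrate near the critical value. If $L_n = \{0\}$, neither test rejects. Otherwise $t_n \ge \Phi^{-1}(1-\alpha) > 0$. Also $|t_n - \sqrt{\delta_n}| \lesssim 1$, since $F(N)$ has conditional variance at most 1.

\begin{lemma}\label{lem:anti}
As $\eta \downarrow 0$, we have $\p(|F(y + N) - t_n| \le \eta) \to 0$, uniformly in $n$, in $y \in \R^n$, and in deterministic cones $L_n \ne \{0\}$.
\end{lemma}

\begin{proof}
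Write $F$, $p$ and $J$ for the values of $F$, $\Pi$ and its derivative at $y + N$. Fix $A > 1$. If $|\E F - t_n| > A$, the probability is at most $(A - \eta)^{-2}$ by Chebyshev's inequality.

Otherwise, $\E F^2$ and $\delta_n$ are both $O(t_n^2)$, with constants depending on $A$ and $\alpha$. Let $S := \langle N, p\rangle - \tr J$. Gaussian integration by parts gives
\[ \E S^2 = \E F^2 + \E\tr J^2 \le \E F^2 + \E\langle N, p\rangle \le \E F^2 + (\delta_n\E F^2)^{1/2} \lesssim t_n^2. \]
Let $\chi(0) = 0$, and let $\chi'$ be the indicator of $[t_n - \eta, t_n + \eta]$, where $\eta < t_n/2$. Then
\[ \tfrac12 t_n\,\p(|F - t_n| \le \eta) \le \E\,\chi'(F)F = \E\,\chi(F)S \lesssim \eta\, t_n. \]
Now let $\eta \to 0$, and then $A \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Ranks do not depend on $q$, so we take $q$ to be the identity. We begin with two observations common to both cases.

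First, let $\theta^0 := \theta - \bar\theta\one \in L_n$. Taking $v = \gamma\theta^0 + \Pi N$ in $F(y)^2 = \sup_{v \in L_n}(2\langle v, y\rangle - |v|^2)$ gives
\[ F(\gamma\theta + N)^2 \ge F(N)^2 + \gamma^2|\theta^0|^2 + 2\gamma\langle\theta^0, N\rangle. \]
Here $F(N) = \sqrt{\delta_n} + O_P(1)$, $\langle\theta^0, N\rangle = O_P(|\theta^0|)$, and $|\theta^0| = \Delta_n + O_P(1)$ because $\theta_n$ is bounded. Thus
\begin{equation}\label{eq:signal}
F(\gamma\theta + N) \ge (\delta_n + \gamma^2\Delta_n^2)^{1/2} - O_P(1).
\end{equation}
In particular, the second assertion of the theorem follows from the first.

Second, let $P_y$ be the conditional law of $X$ given $Y = y$. Given the order statistics $Y_{(j)}$, the $X$ values attached to them are independent, with laws $P_{Y_{(j)}}$. The permutation $R$ is independent of all these variables. By convexity of total variation and Pinsker's inequality, condition I therefore holds if, for an independent sample $(Y_i')$,
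\begin{equation}\label{eq:kl}
\sum_j \KL\big(P_{Y_{(j)}} \,\|\, P_{Y'_{(j)}}\big) = o_P(1).
\end{equation}

\emph{Case (a).} Let $M$ bound all the $|\theta_n|$. We have $nI_n \le \Delta_n^2/2$. Talagrand's transport inequality \cite{Tal} bounds the squared quadratic Wasserstein distance from $G$ to $\Phi$ by $2\KL(G\|\Phi)$, and hence by twice the chi-squared divergence. So, since $\theta_n$ is centered,
\[ \E(Z_1 - Y_1)^2 \le 2\big(\E e^{\theta_n(X_1)\theta_n(X_2)} - 1\big) \lesssim (\Delta_n^2/n)^2, \]
and $|Z - \bY| = O_P(\Delta_n^2/\sqrt n)$. We claim that
\begin{equation}\label{eq:couple}
T_n = F(\theta + N) + O_P(\Delta_n^2/\sqrt n) + o_P(1).
\end{equation}
If $\Delta_n^2 > n^{3/5}$, this follows from Lemma \ref{lem:order} and the Lipschitz property. If $\Delta_n^2 \le n^{3/5}$, we use Proposition \ref{prop:hajek}. Condition II is clear, and III follows from \eqref{eq:signal}, because $|Z - \bY| = o_P(\Delta_n)$.

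To check \eqref{eq:kl}, note that the laws $P_y(dx) \propto \exp(y\theta_n(x) - \theta_n(x)^2/2)\mu(dx)$ form an exponential family in $y$. The normalizing constant is at least $e^{-M^2/2}$ by Jensen's inequality, so the Fisher information is $O(e^{M|y|}\Delta_n^2/n)$. All observations are $O_P(\sqrt{\log n})$, uniformly. Comparing with the $Z_{(j)}$ and using Lemma \ref{lem:order}, we have $\sum_j(Y_{(j)} - Y'_{(j)})^2 = O_P(n^{1/5})$. The sum in \eqref{eq:kl} is thus $O_P(n^{-1/5 + o(1)})$, and \eqref{eq:couple} is proved.

Passing to subsequences, three possibilities remain. If $\Delta_n^2 = o(\sqrt n)$, the result follows from \eqref{eq:couple} and Lemma \ref{lem:anti}. If $c\sqrt n \le \Delta_n^2 = o(n)$, then by Property D,
\[ (\delta_n + \Delta_n^2)^{1/2} - \sqrt{\delta_n} \ge \frac{\Delta_n^2}{2(\delta_n + \Delta_n^2)^{1/2}} \]
is of larger order than $\Delta_n^2/\sqrt n$, in probability. By \eqref{eq:signal} and \eqref{eq:couple}, both events then have probability tending to 1.

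Finally, suppose $\Delta_n^2 \ge cn$. The map $Q := \Phi^{-1}\circ G$ is increasing, and $|Q(y) - y| \le M$. So the derivative of $t \mapsto \E Q(t + N_1)$ is
\[ \mathrm{Cov}(N_1, Q(t + N_1)) \ge \tfrac12\E\big[|N_1 - N_2|\,(|N_1 - N_2| - 2M)_+\big] > 0. \]
Hence $\E Z_1\theta_n(X_1)$ is bounded away from 0, and $F(Z) \ge \langle Z, \theta^0\rangle/|\theta^0| \ge c\sqrt n$ with probability tending to 1. Since $t_n = o_P(\sqrt n)$, Lemma \ref{lem:order} and \eqref{eq:signal} show that both events again have probability tending to 1.

\emph{Case (b).} Let $M_n := \|\theta_n\|_\infty \to 0$, and note that $\Delta_n^2/\sqrt n \le M_n\Delta_n \to 0$. The function $\ell := f'/f$ is bounded, so $f \lesssim \min(G_0, 1 - G_0)$. For $Q_0 := \Phi^{-1}\circ G_0$, the bound on Mills' ratio then gives $Q_0' = f/\phi(Q_0) \lesssim 1/(1 + |Q_0|)$. So $Q_0'$ and $Q_0'' = \ell Q_0' + Q_0(Q_0')^2$ are bounded. Also $\gamma = \E Q_0'(e)$.

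Expanding $G(y) = \E G_0(y - \theta_n(X))$ to second order shows that $|G - G_0| \lesssim (\Delta_n^2/n)\min(G_0, 1 - G_0)$, whence $|\Phi^{-1}\circ G - Q_0| \lesssim \Delta_n^2/n$. Expanding $Q_0(\theta_i + e_i)$ in turn, we obtain
\[ Z = N + \gamma\theta + \eta + \rho, \qquad \eta_i := \theta_i(Q_0'(e_i) - \gamma), \quad |\rho| = O_P(M_n\Delta_n). \]
By Lemma \ref{lem:compare}(a), $\E[F(\pm\eta) \mid \bX] \lesssim M_n\sqrt{\delta_n}$. Therefore $F(Z) = F(\gamma\theta + N) + o_P(1)$.

By Lemma \ref{lem:anti}, it remains to check the conditions of Proposition \ref{prop:hajek}. For $|t| \le 1$ we have $|f(y-t)/f(y) - 1| \lesssim |t|$, so $nI_n \lesssim \Delta_n^2$. This gives II, and with \eqref{eq:signal} it gives III. Next,
\[ P_y(dx) \propto \exp\Big(-\int_0^{\theta_n(x)}\ell(y - t)\,dt\Big)\mu(dx). \]
The exponents are uniformly bounded, so $\KL(P_y\|P_{y'})$ is at most a constant times the squared $L^2(\mu)$ distance between the two exponents. By Cauchy--Schwarz, the sum in \eqref{eq:kl} has expectation at most a constant times
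\[ \frac{\Delta_n^2}{n}\sup_t\E\sum_j\big(\ell(Y_{(j)} - t) - \ell(Y'_{(j)} - t)\big)^2. \]
Let $\hat G_n$ and $\hat G_n'$ be the empirical cdfs of the two samples. Any point lies in at most $n\|\hat G_n - \hat G_n'\|_\infty$ of the half-open intervals with endpoints $Y_{(j)}$ and $Y'_{(j)}$, and this bound has expectation $O(\sqrt n)$. As $\ell$ has bounded variation, the last display is $O(\Delta_n^2/\sqrt n) = o(1)$. This verifies I and completes the proof.
\end{proof}

\end{document}
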